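# Repeated destruction of infinite clusters in forest-fire models on regular rooted trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the forest-fire model on the first $n$ generations of the $r$-regular rooted tree, with growth rate $1$ and lightning rate $m^{-n+o(n)}$, where $1<m<r$. Graf proved that it converges to self-destructive percolation until shortly after the first destruction of infinite clusters. He conjectured that afterwards, too, a cluster is destroyed exactly when its exponential growth rate reaches $m$. We show that this is false both for $m$ near $1$ and for $m$ near $r$. For every $K$ and all $m$ sufficiently close to $1$, we identify the limit through $K$ destructions. These occur at deterministic times given by an integral recursion. For every $m$, we extend Graf's convergence beyond the time at which infinite clusters reappear, and we give an explicit time by which it breaks down.

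## 1 Introduction and statement of the main results

### 1.1 The forest-fire model and earlier work

Forest-fire models go back to Drossel and Schwabl [DS], who proposed them as examples of self-organized criticality. We study the version on trees considered by Graf [Gr].

Fix $r\ge2$ and let $T$ be the rooted tree in which every vertex has $r$ children. Write $|v|$ for the distance of $v$ from the root, $T_j$ for the $j$th generation, $B_n=T_0\cup\dots\cup T_n$, and $T^v$ for the subtree consisting of $v$ and its descendants. We picture the root at the top.

Each vertex carries a Poisson *growth process* of rate $1$ and a Poisson *lightning process* of rate $\lambda(n)$. We call these its *clocks*; all clocks are independent. The **forest-fire process** $\eta^n$ on $B_n$ starts with all vertices vacant. A growth makes its vertex occupied. When lightning strikes an occupied vertex, its occupied cluster becomes vacant, and we say that the vertices of this cluster **burn**.

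We assume
$$\lambda(n)=m^{-n+o(n)},\qquad 1<m<r. \tag{1}$$
Put
$$p(t)=1-e^{-t},\qquad \mu_0(t)=rp(t),\qquad \gamma=r-1,\qquad t_c=\log\frac r{r-1},$$
and define $\tau>t_c$ by $\mu_0(\tau)=m$. We write "whp" for "with probability tending to $1$". The *pure growth process* is the process on $T$ without lightning. The following is the only result on forest fires that we use without proof.

**Theorem A** ([Gr, Theorem 1]). *Assume (1), and let $v\in T$ and $\delta>0$. Then whp $v$ does not burn up to time $\tau-\delta$, and it burns during $(\tau-\delta,\tau+\delta)$ if it lies in an infinite cluster of the pure growth process at time $\tau$.*

Graf deduced that $\eta^n$ converges to self-destructive percolation on $[0,\tau+\epsilon]$, provided that the limit has no infinite cluster at time $\tau+\epsilon$. For later times he conjectured the following picture [Gr, Section 1.1, regime 2]. *Thin* clusters, with fewer than $m$ occupied children per vertex on average, are never destroyed. *Fat* clusters, with more than $m$, are destroyed at once. We know of no result beyond Graf's time interval.

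Self-destructive percolation was introduced by van den Berg and Brouwer [BB]; see [AST] for non-amenable graphs and [KMS] for planar lattices. Successive fires in planar boxes were analysed by van den Berg and Nolin [BN]. Alternating subcritical and supercritical periods occur in Ráth's mean-field frozen percolation [Ra]. Frozen percolation on a tree with a prescribed discrete set of freezing times was studied by Ráth, Swart and Szőke [RSS]. The reflection rule for $a_k$ in (5) below is the near-critical duality familiar from the last two models. In our setting the main task is to find the times of the fires.

### 1.2 Iterated self-destructive percolation

**Definition 1.** Let $\mathbf s=(s_1<\dots<s_k)$. The process $\rho^{\mathbf s}$ on $T$ starts with all vertices vacant and uses the same growth processes as $\eta^n$. At each time $s_i$ all infinite occupied clusters burn, and nothing burns at other times.

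**Definition 2.** Let $u>s_k$. We say that $\eta^n$ **converges to $\rho^{\mathbf s}$ on $[0,u]$** if the following holds whp for each $v\in T$ and $\delta>0$: the vertex $v$ burns equally often during $[0,u]$ in both processes, and corresponding burning times differ by less than $\delta$.

Since the growth processes are shared, this implies that whp the two processes agree on any fixed finite set, at all times in $[0,u]$ outside the $\delta$-neighbourhoods of the $s_i$.

Both kinds of process can be run on a subset of $T$ by keeping all other vertices vacant. For a downward path $v_1,\dots,v_{L+1}$, we call $T^{v_1}\setminus T^{v_{L+1}}$ a **comb** of length $L$ with **spine** $v_1,\dots,v_L$. Let $U_L(t;\mathbf s)$ be the probability that, when $\rho^{\mathbf s}$ is run on such a comb, the whole spine is occupied at time $t$. For $t>s_k$ define the **growth rate**
$$\mu(t;\mathbf s)=r\lim_{L\to\infty}U_L(t;\mathbf s)^{1/L}.$$
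The limit exists by Section 2.1. For one destruction it is explicit. Let $\theta(s)$ be the probability that the root lies in an infinite cluster of the pure growth process at time $s$.

**Proposition 1.** *Let $t_c<s<t$, and put $p=p(s)$, $q=p(t-s)$ and $\alpha=(1-\theta(s))^{r-1}$. Then $x=r/\mu(t;s)$ is the unique solution in $(0,1/(p\max\{\alpha,q\}))$ of*
$$(1-p)qx\left(\frac1{1-p\alpha x}+\frac1{1-pqx}-\frac1{1-p\alpha qx}\right)=1. \tag{2}$$
*The function $\mu(t;s)$ is continuous, strictly increasing in $t$ and strictly decreasing in $s$. There is a unique $t^*(s)>s$ with $\mu(t^*(s);s)=1$, and it is continuous in $s$. The configuration $\rho^s_t$ has a.s. no infinite cluster if $t<t^*(s)$, and has one with positive probability if $t>t^*(s)$.*

Thus Graf's convergence result reaches at most up to time $t^*(\tau)$.

### 1.3 Statement of the main results

We measure the distance from the leaves in units of $\log(1/\lambda(n))$ and call it the *level*. The root has asymptotic level $y=1/\log m$. By Theorem A, the first fire at level $z>1/\log r$ occurs at the time $\tau_1(z)$ given by
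$$\mu_0(\tau_1(z))=e^{1/z}.$$
So the first fire is a front that moves down the tree and leaves a subcritical layer behind it. The next fire at the root should occur when the cluster of the root crosses this layer and catches up with the front.

This suggests a recursion. Given $\tau_1,\dots,\tau_k$, let $y_k$ be the inverse function of $\tau_k$ and put
$$\Phi_k(t,y)=\int_{y_k(t)}^y\log\mu\bigl(t;\tau_1(z),\dots,\tau_k(z)\bigr)\,dz, \tag{3}$$
$$\tau_{k+1}(y)=\inf\{t>\tau_k(y):\Phi_k(t,y)>0\}. \tag{4}$$
Define also $a_0=0$, $c_1=1$ and
$$a_k=2c_k-a_{k-1},\qquad c_{k+1}=\text{the zero in }(a_k,\infty)\text{ of }\ \varphi_k(\xi)=\xi-c_k-a_k\log\frac{\xi}{c_k}. \tag{5}$$
The function $\varphi_k$ is convex, vanishes at $c_k$ and is minimal at $a_k$. Hence $c_k<a_k<c_{k+1}$ by induction. Numerically, $c_2\approx3.51$ and $c_3\approx6.92$.

**Theorem 1.** *For every $K\ge1$ there is $m_K\in(1,r)$ such that the following holds for $1<m<m_K$. With $y=1/\log m$, the times $\tau_k=\tau_k(y)$, $k\le K+1$, are well defined and satisfy $\tau=\tau_1<\dots<\tau_{K+1}<\infty$. Under (1), $\eta^n$ converges to $\rho^{(\tau_1,\dots,\tau_K)}$ on $[0,u]$ for every $u\in(\tau_K,\tau_{K+1})$. Moreover,*
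$$\lim_{m\downarrow1}\frac{\tau_k-t_c}{\tau-t_c}=c_k .$$

For $k=1$, formula (4) makes sense for every $m$. We denote its value by $\bar\tau$. The substitution $s=\tau_1(z)$ gives
$$\bar\tau=\inf\left\{t>\tau:\int_\tau^t\frac{\log\mu(t;s)}{(e^s-1)\log^2\mu_0(s)}\,ds>0\right\}. \tag{6}$$

**Theorem 2.** *Assume (1), with any $m\in(1,r)$.*

*(i) There is $u>t^*(\tau)$, depending only on $r$ and $m$, such that $\eta^n$ converges to $\rho^\tau$ on $[0,u]$.*

*(ii) The time $\bar\tau$ is finite, and $\bar\tau-\tau$ stays bounded as $m\uparrow r$. For every $t>\bar\tau$,*
$$\liminf_{n\to\infty}\mathbf P\bigl[\text{the root burns in }\eta^n\text{ during }(t^*(\tau),t]\bigr]>0 .$$

For $m$ near $1$, the bound in (ii) is sharp by Theorem 1. For other $m$ we do not determine the exact time of the second fire. The limit on the whole time axis for fixed $m$ also remains open.

Theorems 1 and 2 are proved in Sections 2 and 3. The two propositions on $\rho^{\mathbf s}$ are proved in Section 4, using only Lemmas 1–3.

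### 1.4 Consequences for the conjectured limit

We measure the fatness of a cluster $\mathcal C$ by the lower and upper limits of $|\mathcal C\cap T_j|^{1/j}$, which we call its lower and upper growth rates. Graf's picture then fails in both directions.

**Corollary 1.** *(i) For $m$ near $1$ there is $t\in(\tau,\tau_2)$ such that, with positive probability, the cluster of the root in the limit process has lower growth rate at least $m^{3/2}$ at time $t$. This cluster does not burn before time $\tau_2$.*

*(ii) For $m$ near $r$ there is $t>\bar\tau$ such that a.s. all clusters of $\rho^\tau$ have upper growth rate less than $m$ throughout $(\tau,t]$. The conjectured limit therefore has no fire in $(\tau,t]$, whereas the root of $\eta^n$ burns during $(t^*(\tau),t]$ with probability bounded away from $0$.*

*Proof, given the theorems, Lemma 3 and Proposition 2.* (i) Proposition 2 gives $\log\mu(\tau_2;\tau)=(c_2-2+o(1))\log m$. Since $2\log3.5>2.5$, we have $c_2>3.5$. So $\mu(t;\tau)>m^{3/2}$ for $t$ slightly below $\tau_2$, and Lemma 3(i) applies.

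(ii) Take $t=\tau+C$, with a constant $C$ such that $t>\bar\tau$ for all $m$ near $r$. Consider a downward path. A vertex on it can be occupied at time $t$ only if it grows during $(\tau,t]$, or if none of its $r-1$ children off the path starts an infinite occupied downward path just before time $\tau$. These events are independent along the path. Hence the expected number of occupied paths of $L$ steps from a given vertex is at most $\nu^L$, where
$$\nu=r\bigl(1-e^{-C}(1-\alpha)\bigr),\qquad \alpha=(1-\theta(\tau))^{r-1}.$$
As $m\uparrow r$ we have $\alpha\to0$, so eventually $\nu<m$. Markov's inequality and the Borel–Cantelli lemma bound all upper growth rates at time $t$ by $\nu$. Clusters of $\rho^\tau$ only increase during $(\tau,t]$. The last assertion is Theorem 2(ii). ∎

## 2 Proof of Theorem 1

Section 2.1 collects properties of combs. Section 2.2 contains two estimates for long paths in the forest-fire process, which are used for both theorems. Theorem 1 is then proved by induction in Section 2.3.

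### 2.1 Properties of combs

**Lemma 1.** *Let $A\subset T$ be divided into finitely many parts, joined by finitely many edges, called links. Consider the forest-fire process or $\rho^{\mathbf s}$. Up to time $t$, the process on $A$ agrees with the processes run separately on the parts if one of the following holds.*

*(a) In the process on $A$, every link has an endpoint that does not burn up to time $t$.*

*(b) In the separate processes, no endpoint of a link burns up to time $t$.*

*Proof.* At the first time of disagreement, a cluster that burns in $A$ must contain a link. Both endpoints burn, which contradicts (a). This cluster also contains a cluster of one of the parts which is struck, respectively infinite, and which contains an endpoint of a link. This contradicts (b). ∎

Call a comb **good at time $t$** if, in the process run on the comb, the spine is occupied at time $t$ and its first and last vertices have not burnt. Let $V_L=V_L(t;\mathbf s)$ be the probability of this event for $\rho^{\mathbf s}$, where $t\ge s_k$. Lemma 1(b) gives $V_{L+L'}\ge V_LV_{L'}$. Hence
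$$w=w(t;\mathbf s):=\lim_L V_L^{1/L}=\sup_LV_L^{1/L}$$
exists. Let $t>s_k$ and $\beta=e^{-s_k}-e^{-t}$. Requiring the two end vertices to grow for the first time in $(s_k,t]$ shows that $\beta^2U_L\le V_{L+2}\le U_{L+2}$. Thus
$$\mu=rw,\qquad U_L\le\beta^{-2}w^L. \tag{7}$$
We use $\mu=rw$ as the definition of $\mu$ at $t=s_k$.

The next lemma is a second-moment bound of the kind used by Lyons [Ly] for dependent percolation on trees.

**Lemma 2.** *Let $0=L_0<\dots<L_M=L$. Each downward path $\pi=(v_1,\dots,v_{L+1})$ from the root divides the tree into $M$ combs, the $i$th having spine $v_{L_{i-1}+1},\dots,v_{L_i}$, and the tail $T^{v_{L+1}}$. Let $E_\pi$ be an intersection of $M+1$ events, each determined by the clocks in the corresponding piece. Suppose that their probabilities $e_1,\dots,e_{M+1}$ do not depend on $\pi$ and are at least $e_*>0$. With $Q_i=r^{L_i}e_1\cdots e_i$ and $Q_0=1$,*
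$$\mathbf P\Bigl[\bigcup_\pi E_\pi\Bigr]\ge e_*^2\Bigl(\sum_{i=0}^MQ_i^{-1}\Bigr)^{-1}.$$

*Proof.* Let $Z=\sum_\pi1_{E_\pi}$, so that $\mathbf EZ=Q_Me_{M+1}$. There are at most $r^{2L-L_{i-1}}$ pairs $\pi\ne\pi'$ whose last common vertex lies in the $i$th spine. For such a pair we drop the two events of index $i$. The remaining pieces are disjoint, so
$$\mathbf P[E_\pi\cap E_{\pi'}]\le e_1\cdots e_{i-1}(e_{i+1}\cdots e_{M+1})^2.$$
These pairs contribute at most $(\mathbf EZ)^2/(Q_{i-1}e_i^2)$ to $\mathbf EZ^2$. The diagonal contributes $(\mathbf EZ)^2/(Q_Me_{M+1})$. Now use $\mathbf P[Z>0]\ge(\mathbf EZ)^2/\mathbf EZ^2$. ∎

For $s\le s'\le t$, let $\kappa(s,s',t)$ be the probability that a growth process has points $g<g'$ with $g\le s'$ and $s<g'\le t$. Such points must exist if the vertex burns during $[s,s']$ and is occupied at some time in $[s',t]$. We have
$$\kappa(s,s',t)\le\min\bigl\{p(t-s),\ \ p(s)p(t-s)+s'-s,\ \ 1-e^{-t}(1+t)\bigr\}. \tag{8}$$

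**Lemma 3.** *Let $t>s_k$, and let $\mathcal C$ be the cluster of the root in $\rho^{\mathbf s}_t$.*

*(i) If $1<\nu<\mu(t;\mathbf s)$, then $\inf_j|\mathcal C\cap T_j|\nu^{-j}>0$ with positive probability.*

*(ii) If $\mu(t;\mathbf s)<1$ and $r\kappa(s_1,s_k,t)<1$, then a.s. all clusters of $\rho^{\mathbf s}_t$ are finite.*

*Proof.* (i) Choose $\ell$ with $r^\ell V_\ell>\nu^\ell$. Retain each vertex independently with probability $1/\nu$, and regard these marks as part of the clocks. Apply Lemma 2 with combs of length $\ell$. We require the combs to be good, their spines to be retained, and the top of the tail not to grow up to time $t$. The $Q_i$ grow geometrically. By Lemma 1(b), with positive probability the root is joined to every generation by occupied retained vertices. Given $\rho^{\mathbf s}_t$, this event has probability at most $\inf_j|\mathcal C\cap T_j|\nu^{-j}$.

(ii) The vertices whose growth processes satisfy the event defining $\kappa$ form a subcritical percolation. So any occupied ray contains infinitely many vertices that have never burnt. By Lemma 1(a), one of them is the top of good combs of infinitely many lengths. But the expected number of good combs of length $L$ with a given top is $r^LV_L\le\mu^L$, which is summable. ∎

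Near $t_c$ the growth rate can be computed to first order. For functions $\tau_1<\dots<\tau_k$ we write $\boldsymbol\tau=(\tau_1,\dots,\tau_k)$ and $\mu(t,z)=\mu(t;\boldsymbol\tau(z))$, and likewise $w(t,z)$, $U_L(t,z)$ and $V_L(t,z)$.

**Proposition 2.** *Let $\tau_1<\dots<\tau_k$ be continuous functions with $\gamma z(\tau_i(z)-t_c)\to c_i$ as $z\to\infty$, and let $A>c_k$. Then, uniformly in $\tau_k(z)\le t\le t_c+A/(\gamma z)$,*
$$\log\mu(t,z)=\gamma(t-t_c)-\frac{a_k+o(1)}z,\qquad \partial_t\log\mu(t,z)=\gamma+o(1). \tag{9}$$
*For large $z$, with positive probability the root first burns at time $\tau_k(z)$ in $\rho^{\boldsymbol\tau(z)}$.*

*Suppose in addition that the indicators of the events $\{v\text{ burns at time }\tau_i(z)\text{ in }\rho^{\boldsymbol\tau(z)}\}$ are continuous in probability as functions of $z$. Then $V_L$, $\mu$ and $\partial_t\mu$ are jointly continuous in $(t,z)$ on the above region, for large $z$.*

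### 2.2 Long paths in the forest-fire process

A **system of level $y$** is a sequence of forest-fire processes on trees $B_{h_n}$, with lightning rates $\lambda_n\to0$, such that
$$h_n/N\to y,\qquad N=N_n:=\log(1/\lambda_n).$$
Here $n$ ranges over an infinite set of integers. The **height** of $v$ is $h_n-|v|$. A **subsystem** has the same rates and heights $j_n\le h_n$, possibly along a subsequence. We use three simple facts.

- Theorem A holds for every system of level $y>1/\log r$, with $\tau=\tau_1(y)$. Indeed, a subsequence with increasing heights can be completed to a sequence satisfying (1).
- If a system converges to $\rho^{\mathbf s}$ on $[0,u]$, then so do the processes run on a fixed comb whose top is the root. To see this, condition on the vertex below the spine having no growth up to time $u$.
- An asymptotic bound that holds along all systems with level in a compact interval, and is continuous in the level, holds uniformly over the corresponding heights. Otherwise we could extract a system that violates it.

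The next lemma adapts the proof of [Gr, Corollary 1]. It allows $k=0$, with $s_0=0$.

**Lemma 4.** *Let $\sigma>s_k$, and suppose that a system converges to $\rho^{\mathbf s}$ on $[0,u]$ for all $u\in(s_k,\sigma)$. Suppose that, for all $v$ and $\delta>0$,*
$$\mathbf P\bigl[v\text{ is in an infinite cluster of }\rho^{\mathbf s}_\sigma,\ v\text{ does not burn in }\eta^n\text{ during }(\sigma-\delta,\sigma+\delta)\bigr]\to0. \tag{10}$$
*Let $\rho'=\rho^{(\mathbf s,\sigma)}$ and $u'>\sigma$. If all clusters of $\rho'_{u'}$ are a.s. finite, then the system converges to $\rho'$ on $[0,u']$.*

*Proof.* Fix $v$. Outside an event of arbitrarily small probability, the following hold for suitable deterministic finite sets $D\subset D'$ and small $\delta$:

- $D$ contains $v$, its cluster in $\rho'_{u'}$ and the neighbours of that cluster;
- $D'$ contains the finite clusters of $\rho^{\mathbf s}_\sigma$ that meet $D$, and their neighbours;
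- there is no growth in $D'$ during $[\sigma-\delta,\sigma+\delta]$.

Whp there is no lightning in $D'$ up to time $u'$, and the two processes agree on $D'$ at time $\sigma-\delta$. By (10), whp a vertex of $D$ then burns exactly once during $[\sigma-\delta,\sigma+\delta]$ if its cluster in $\rho^{\mathbf s}_\sigma$ is infinite, and not at all otherwise. So $\eta^n=\rho'$ on $D$ at time $\sigma+\delta$. From then until time $u'$, the cluster of $v$ in $\eta^n$ stays inside its cluster in $\rho'_{u'}$, and hence is not struck. ∎

In the rest of this subsection, $J$ is a compact interval of levels on which the following holds.

**(S)** The functions $\tau_1<\dots<\tau_k$ are continuous. For the times $t$ considered, $V_L(t,z)$ and $w(t,z)$ are continuous in $z$ where $\tau_k(z)<t$. Every system of level $z\in J$ converges to $\rho^{\boldsymbol\tau(z)}$ on $[0,u]$ for some $u>\tau_k(z)$.

For a system of level $z$, "converges" will mean "converges to $\rho^{\boldsymbol\tau(z)}$".

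**Lemma 5.** *Let $0\le s_-\le s_+\le t$ satisfy $s_+>\max_J\tau_k$ and*
$$\kappa:=\kappa(s_-,s_+,t)<w_*:=\min_Jw(t,\cdot).$$
*In any system, let $\pi$ be a downward path from height $j$ to height $j'$, where $j/N,\,j'/N\in J$. Let $O_\pi$ be the event that no vertex of $\pi$ burns up to time $s_-$ and that $\pi$ is entirely occupied at some time in $[s_+,t]$. Then, uniformly in $\pi$,*
$$r^{j-j'}\,\mathbf P[O_\pi]\le\exp\Bigl(N\int_{j'/N}^{j/N}\log\mu(t,z)\,dz+o(N)\Bigr).$$

*Proof.* Choose $b>1$ with $\kappa^{1-1/b}\le w_*$, and fix an integer $\ell$. For $F\subset\pi$ put
$$\Pi(F)=\prod_{x\in F}w\bigl(t,\operatorname{height}(x)/N\bigr).$$
Call a vertex *intact* if it does not burn up to time $s_+$. Mark the first intact vertex of $\pi$. Then repeatedly mark the first intact vertex that lies more than $\ell$ steps below the previous mark. The marks split the rest of $\pi$ into gaps. In each gap, only the first $\ell$ vertices can be intact.

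Fix the set of marks, with $M$ elements, and suppose that $O_\pi$ occurs. Consider a gap $F$ with $d$ vertices.

*Case 1: $d>b\ell$.* The growth processes of the last $d-\ell$ vertices of $F$ satisfy the event defining $\kappa$. This has probability $\kappa^{d-\ell}\le w_*^d\le\Pi(F)$.

*Case 2: $d\le b\ell$, and $F$ lies between two marks.* By Lemma 1(a), the comb with spine $F$ evolves on its own up to time $s_+$. So in the process run on this comb, every vertex of $F$ is occupied at time $s_+$ or grows during $(s_+,t]$. This event implies the same event with $s_+$ replaced by any earlier time. If the level of $F$ tends to $z$, then by (S) the upper limit of its probability is at most $U_d(t,z)$. By (7), for large $n$ the probability is at most $C\,\Pi(F)$, where $C\ge1$ does not depend on $\ell$.

*Case 3: all other gaps.* There are at most two of them, and for these we use $1\le w_*^{-b\ell}\Pi(F)$.

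The events used for different gaps depend on disjoint sets of clocks. Hence the given set of marks contributes at most $w_*^{-2b\ell}(C/w_*)^M\,\Pi(\pi)$ to $\mathbf P[O_\pi]$. The path has at most $L=O(N)$ vertices, and $M\le L/\ell+1$. Summing over the sets of marks gives $\mathbf P[O_\pi]\le e^{\varepsilon_\ell N}\Pi(\pi)$ for large $n$, where $\varepsilon_\ell\to0$ as $\ell\to\infty$. Finally, $N^{-1}\log\Pi(\pi)$ is a Riemann sum for the integral of $\log w(t,\cdot)$. ∎

Put $\Lambda(t)=rt-\log p(t)$. If $\lambda_n\le1$, a comb of length $d$ is good at time $t$ in the forest-fire process with probability at least $e^{-\Lambda(t)d}$. Indeed, it suffices that the spine vertices grow and are not struck, and that their children off the path do not grow.

**Lemma 6.** *Consider a system of level $y$, levels $z_3\le z_2\le z_1\le y$ in $J$, and times $t_0\le t<t'$. Assume the following.*

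*(a) For $z\in[z_1,y]$ we have $\tau_k(z)<t_0$ and $\mu(t_0,z)>1$, and all subsystems of level $z$ converge on $[0,t_0]$.*

*(b) There are heights $j_n\le h_n$ with $j_n/N\to z_3$ such that, with probability bounded away from $0$, the first burning of the root in the process on $B_{j_n}$ occurs during $(t,t']$.*

*(c) Either $z_3=z_1$ and $t_0=t$; or $z_3<z_2<z_1<y$, and for every $z\in[z_2,z_1]$ we have $\tau_k(z)<t$, all subsystems of level $z$ converge on $[0,t]$, and*
$$\int_{z_1}^y\log\mu(t_0,z')\,dz'+\int_z^{z_1}\log\mu(t,z')\,dz'>(z_2-z_3)\Lambda(t). \tag{11}$$

*Then the root of $B_{h_n}$ burns during $(t_0,t']$ with probability bounded away from $0$.*

*Proof.* Let $\varepsilon>0$ be small. The function $V_\ell^{1/\ell}$ increases to $w$ along the powers of $2$. By Dini's theorem we can therefore choose $\ell$ with $V_\ell\ge(e^{-\varepsilon}w)^\ell$ on $[z_1,y]$ at time $t_0$ and, in the second case of (c), on $[z_2,z_1]$ at time $t$.

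Let $\pi=(v_1,\dots,v_{L+1})$ lead from the root to height $j_n$. In the second case of (c), divide $v_1,\dots,v_L$ at the heights $z_1N$ and $z_2N$ into an upper, a middle and a lower part. In the first case there is only an upper part. Cut each of the upper and middle parts into spines of length $\ell$, followed by fewer than $\ell$ spines of length $1$. Cut the lower part into spines of length $1$.

Let $E_\pi$ be the event that the upper combs are good at time $t_0$, the other combs are good at time $t$, and in the process on the tail, $v_{L+1}$ first burns during $(t,t']$.

All probabilities $e_i$ in Lemma 2 are bounded away from $0$. By the assumed convergence, for large $n$ each comb of length $\ell$ in the upper or middle part is good with probability at least $(e^{-2\varepsilon}w)^\ell$. Here $w$ is evaluated at the relevant time and at the nearest level of the relevant interval. For small $\varepsilon$, the $Q_i$ therefore grow geometrically along the upper part, apart from boundedly many terms. By (11), all later $Q_i$ are at least $e^{cN}$ for some $c>0$. So $\sum Q_i^{-1}$ is bounded, and some $E_\pi$ occurs with probability bounded away from $0$.

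Suppose that $E_\pi$ occurs and the root does not burn during $(t_0,t']$. We may assume $L\ge1$. By Lemma 1(b), the upper part is occupied at time $t_0$ and its last vertex has not burnt. Since this part is joined to the root, none of its vertices burns during $(t_0,t']$. By Lemma 1(a), the subtree below it evolves on its own up to time $t'$. Lemma 1(b), applied to this subtree, shows that $v_1,\dots,v_L$ are all occupied at time $t$ and that $v_L$ has not burnt.

It follows that $v_L$ does not burn up to time $t'$, so the tail evolves on its own. But then $v_{L+1}$ burns during $(t,t']$ while $v_L$ is occupied. This is a contradiction. ∎

### 2.3 The core of the proof of Theorem 1

Put $\tau_k^+(y)=t_c+(c_k+a_k)/(2\gamma y)$. We prove the following statement by induction on $k$.

**(H$_k$)** For large $y$, the functions $\tau_1<\dots<\tau_k$ are well defined and continuously differentiable, with
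$$\gamma y(\tau_i(y)-t_c)\to c_i,\qquad \gamma y^2\tau_i'(y)\to-c_i\qquad(y\to\infty). \tag{12}$$
For large $y$, every system of level $y$ converges to $\rho^{\boldsymbol\tau(y)}$ on $[0,\tau_k^+(y)]$.

Once (12) is known, Proposition 2, (8) and Lemma 3(ii) show that, for large $y$,
$$\text{all clusters of }\rho^{\boldsymbol\tau(y)}\text{ are a.s. finite at time }\tau_k^+(y). \tag{13}$$
For $k=1$, (12) follows from $\mu_0(\tau_1(y))=e^{1/y}$ and $\mu_0'(t_c)=\gamma$. So (H$_1$) follows from Theorem A, (13) and Lemma 4.

Now assume (H$_k$) and let $y$ be large. All levels used below exceed a fixed positive multiple of $y$, so they are large as well.

**Step 1: Continuity.** Let $z_j\to z$. From a system of level $z_j$, choose a term with lightning rate less than $1/j$ and with $|h/N-z_j|<1/j$. Choose it so late that, with probability at least $1-1/j$, the burning times up to $\tau_k^+(z_j)$ of all vertices of $B_j$ match those of $\rho^{\boldsymbol\tau(z_j)}$ within $1/j$.

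The chosen terms form a system of level $z$, which converges to $\rho^{\boldsymbol\tau(z)}$ on $[0,\tau_k^+(z)]$. Comparing the two approximations verifies the continuity hypothesis of Proposition 2. In particular, (S) holds.

**Step 2: The function $\tau_{k+1}$.** Write $t=t_c+\xi/(\gamma y)$, where $t\ge\tau_k(y)$ and $\xi\le c_{k+1}+1$. By (9) and (12), uniformly in such $t$ and in $z\in[y_k(t),y]$,
$$y_k(t)=\Bigl(\frac{c_k}\xi+o(1)\Bigr)y,\qquad y\log\mu(t,z)=\xi-\frac{a_ky}z+o(1). \tag{14}$$
Integration gives
$$\int_z^y\log\mu(t,z')\,dz'=\varphi_k(\xi)-\varphi_k(\xi z/y)+o(1). \tag{15}$$
In particular $\Phi_k(t,y)=\varphi_k(\xi)+o(1)$. Moreover,
$$\partial_t\Phi_k=\int_{y_k(t)}^y\partial_t\log\mu(t,z)\,dz-\frac{\log\mu(t,y_k(t))}{\tau_k'(y_k(t))}
=\gamma y\Bigl(1-\frac{c_k}\xi+\frac{c_k-a_k}\xi+o(1)\Bigr),$$
which equals $\gamma y(\varphi_k'(\xi)+o(1))$.

Now $\Phi_k(\tau_k(y),y)=0$, and $\varphi_k'(c_k)<0<\varphi_k'(c_{k+1})$. Hence $\Phi_k(\cdot,y)$ has exactly one further zero in the range considered. It is negative before this zero and positive after it. So the zero is $\tau_{k+1}(y)$, and there $\xi\to c_{k+1}$. By the implicit function theorem, $\tau_{k+1}$ is continuously differentiable, with
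$$\tau_{k+1}'(y)=-\frac{\log\mu(\tau_{k+1}(y),y)}{\partial_t\Phi_k(\tau_{k+1}(y),y)}=-\frac{c_{k+1}+o(1)}{\gamma y^2}.$$
This proves (12) for $i=k+1$.

Next put $D_k=-\min\varphi_k$. Using $\varphi_k(c_k)=\varphi_k(c_{k+1})=0$, we find
$$D_k=\int_{c_k}^{a_k}\log\frac\xi{c_k}\,d\xi=\int_{a_k}^{c_{k+1}}\log\frac{c_{k+1}}\xi\,d\xi .$$
Since $a_{k+1}-c_{k+1}=c_{k+1}-a_k$ and $\log(1+x)<-\log(1-x)$ for $0<x<1$, it follows that $D_{k+1}<D_k$. Thus $D_k\le D_1=2\log2-1<1/2$. We obtain two properties.

**(P1)** If $\tau_k(y)<t<\tau_{k+1}(y)$, then $\Phi_k(t,y)<0$, and $\int_z^y\log\mu(t,\cdot)<1/2$ for all $z\in[y_k(t),y]$.

**(P2)** If $t=\tau_{k+1}(y)$, then $\mu(t,y)>1$, and $\int_z^y\log\mu(t,\cdot)\ge0$ for all $z\in[y_k(t),y]$.

For (P2), note that the integral vanishes at both ends of the interval. By (14), the integrand is negative near the lower end and positive near the upper end. Away from the ends, (15) applies.

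**Step 3: No fire before $\tau_{k+1}$.** Consider a system of level $y$, and let $t_1\in(\tau_k(y),\tau_{k+1}(y))$. By (P1) and continuity, there are $z'\in(y_k(t_1),y)$ and $s_+<t_1<t$ such that $\tau_k(z')<s_+$ and
$$\int_{z'}^y\log\mu(t,\cdot)<0,\qquad \int_z^y\log\mu(t,\cdot)<\frac34\quad\text{for } z\in[z',y].$$
Lemma 5 applies with $J=[z',y+1]$ and $s_-=0$. Indeed, as $y\to\infty$ we have $rw_*\to1$, while by (8)
$$r\kappa\le r\bigl(1-e^{-t}(1+t)\bigr)\to1-\gamma t_c<1.$$

Suppose that a fixed vertex $v$ burns during $(s_+,t]$. The top of the burning cluster is $v$ or one of its finitely many ancestors, and an occupied downward path leads from there to the struck vertex.

By Lemma 5, the probability that such a path reaches height $\lceil z'N\rceil$ tends to $0$. Otherwise its last vertex has height at least $z'N$. Lightning strikes each vertex at rate $\lambda_n$, independently of the past. So by Lemma 5 again, the expected number of strikes at the end of such an occupied path is at most $\lambda_ne^{3N/4+o(N)}$, which tends to $0$.

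Thus whp $v$ does not burn during $(s_+,t]$. By compactness and (H$_k$), every system of level $y$ converges to $\rho^{\boldsymbol\tau(y)}$ on $[0,u]$ for all $u\in(\tau_k(y),\tau_{k+1}(y))$.

**Step 4: A fire with positive probability.** Let $\sigma=\tau_{k+1}(y)$ and $t'>\sigma$. By (P2) we can choose $t_0<\sigma$ and $z_1<y$ such that
$$\tau_k(z_1)<t_0,\qquad \mu(t_0,\cdot)>1\text{ on }[z_1,y],\qquad t_1:=\tau_{k+1}(z_1)<t'.$$
Put $z_3=y_k(t_1)$. Choose first $z_2\in(z_3,z_1)$ close to $z_3$, and then $t<t_1$ close to $t_1$, with $t>\max\{t_0,\tau_k(z_2)\}$. Property (P2) at level $z_1$ then gives (11).

The convergence required in Lemma 6 holds by Step 3, because $\tau_{k+1}$ is decreasing. Assumption (b) holds by (H$_k$) and Proposition 2, because $\tau_k(z_3)=t_1\in(t,t')$. Hence, in every system of level $y$,
$$\liminf_n\mathbf P\bigl[\text{the root burns during }(t_0,t']\bigr]\ge c>0. \tag{16}$$
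The constant $c$ can be chosen independently of the system, since otherwise a diagonal sequence would violate the positivity of the lower limit. By Step 3, (16) holds with the same $c$ when $t_0$ is replaced by any $u\in(t_0,\sigma)$.

**Step 5: All infinite clusters burn.** We verify (10). Write $\rho=\rho^{\boldsymbol\tau(y)}$. Fix $v$, let $\mathcal C$ be its cluster in $\rho_\sigma$, and put $s=(\tau_k(y)+\sigma)/2$.

Call a vertex $x$ *late* if $|x|>|v|$ and $x$ does not grow up to time $s$. Let $\mathcal L_j$ be the set of late vertices with exactly $j$ late proper ancestors. Let $\mathcal W_j$ be the set of vertices in $\mathcal L_j$ whose parent lies in $\mathcal C$. Let $\mathcal G_j$ be the $\sigma$-field generated by $\mathcal L_j$ and the growth processes outside $\bigcup_{x\in\mathcal L_j}T^x$.

These $\sigma$-fields increase. Late vertices are vacant at all burning times of $\rho$, so $\mathcal W_j$ is $\mathcal G_j$-measurable. Given $\mathcal G_j$, the clocks in the subtrees $T^x$, $x\in\mathcal L_j$, are independent and are conditioned only on $x$ being late. We claim that
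$$|\mathcal W_j|\to\infty\quad\text{a.s. on }\{|\mathcal C|=\infty\}. \tag{17}$$

Given $\mathcal G_j$, with probability at least $e^{-\sigma|\mathcal W_j|}$ no vertex of $\mathcal W_j$ grows up to time $\sigma$. In that case all later $\mathcal W_i$ are empty. By Lévy's zero–one law, a.s. either $\mathcal W_j$ is eventually empty or $|\mathcal W_j|\to\infty$.

Suppose that $\mathcal C$ contains a ray. If the ray has infinitely many late vertices, then $\mathcal W_j\ne\emptyset$ for all large $j$. Suppose it has only finitely many. Below generation $|v|$, the vertices without a late child form a percolation with parameter $p(s)^r$, which is less than $1/r$ for large $y$. So infinitely many vertices of the ray have a late child, and some $\mathcal W_j$ is infinite. Each of its vertices, independently and with a fixed positive probability, grows before time $\sigma$ and has a late child. Hence a.s. all later $\mathcal W_i$ are infinite. This proves (17).

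Fix $\delta,\varepsilon>0$. Let $t'=\sigma+\delta/2$, and take $c$ and $t_0$ from (16). Put $c'=\frac c2\,p\bigl(\frac{\sigma-s}2\bigr)$. Choose, in this order:

- $M$ with $(1-c')^M<\varepsilon$;
- $j$ and $d$ with $\mathbf P[|\mathcal C|=\infty,\ |\mathcal W_j\cap B_d|<M]<\varepsilon$;
- $u<\sigma$, larger than $t_0$, $\sigma-\delta$ and $(s+\sigma)/2$, such that with probability at least $1-\varepsilon$ there is no growth in $B_d$ during $[u,\sigma]$.

Call $x$ *active* if it grows during $(s,u]$ and its first child $x'$ burns during $(u,t']$ in the forest-fire process run on $T^{x'}\cap B_{h_n}$. For large $n$ and given $\mathcal G_j$, the vertices of $\mathcal W_j\cap B_d$ are active independently, each with probability at least $c'$.

So, outside an event of probability $3\varepsilon+o(1)$, the following holds on $\{|\mathcal C|=\infty\}$, by Step 3. There is an active $x$ that is joined to $v$ in $\eta^n_u$ and has not burnt up to time $u$. If $v$ did not burn during $(u,t']$, then neither would $x$. By Lemma 1(a), $x'$ would then burn while $x$ is occupied, which is a contradiction. This proves (10).

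Lemma 4 and (13) for $k+1$ now give (H$_{k+1}$). Theorem 1 follows from (H$_K$) together with Steps 2 and 3 for $k=K$. ∎

## 3 Proof of Theorem 2

Here $k=1$. Write $t^*_z=t^*(\tau_1(z))$. By Theorem A, Proposition 1 and Lemma 4, every system of level $z>1/\log r$ converges on $[0,u]$ for all $u\in(\tau_1(z),t^*_z)$. The $V_L$ are continuous by Section 4.1, so (S) holds on every compact interval of such levels. By Proposition 1, $\mu(t,z)$ is strictly increasing in $z$.

**Part (i).** Let $y=1/\log m$ and $t^*=t^*_y$. By Proposition 1,
$$p(\tau)p(t^*-\tau)<w(t^*,y)=1/r .$$
Put $s_\pm=\tau\pm\zeta$. By (8), we can choose $\zeta>0$ so small that $t_c<s_-$, $s_+<t^*$ and $\kappa(s_-,s_+,t^*)<1/r$. Since $y\log\mu_0(s_-)<1$, we can then choose $z'<y$ so close to $y$ that
$$\tau_1(z')<s_+,\qquad \kappa(s_-,s_+,t^*)<w(t^*,z'),\qquad (y-z')\log r+y\log\mu_0(s_-)<1. \tag{18}$$
Strict monotonicity gives
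$$\int_{z'}^y\log\mu(t^*,z)\,dz<0. \tag{19}$$
Fix $t>t^*$ so close to $t^*$ that (18) and (19) hold with $t$ in place of $t^*$.

Consider a system of level $y$. If a vertex of height at least $z'N$ burns up to time $s_-$, then lightning has hit a cluster of the pure growth process at time $s_-$ whose top has height at least $z'N$. The expected number of such hits is at most
$$C\,r^{h_n-z'N}\mu_0(s_-)^{h_n}\lambda_n,$$
which tends to $0$ by (18). By (18) again, whp no vertex of height at least $z'N$ is struck up to time $t$.

Outside these events, a fixed vertex $v$ can burn during $(s_+,t]$ only if $O_\pi$ occurs for a path $\pi$ from $v$ or one of its ancestors to height $\lceil z'N\rceil$. By Lemma 5 and (19), this has probability tending to $0$. So the system converges on $[0,t]$, which proves (i).

All inequalities used are strict, so the same $t$ works for all levels near $y$. Consequently, for each compact interval $J\subset(1/\log r,\infty)$ there is $\delta_0>0$ such that
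$$\text{every system of level }z\in J\text{ converges on }[0,t^*_z+\delta_0]. \tag{20}$$

**Part (ii).** Clearly $\mu(t;s)\ge\mu_0(t-s)$. The weight $1/((e^s-1)\log^2\mu_0(s))$ in (6) is comparable to $e^{-s}$ on $[\tau,\infty)$, with constants that are uniform for $\tau\ge t_c+1$. Let $t\ge\tau+t_c+2$. The interval $[\tau,\tau+1]$ contributes at least $ce^{-\tau}$ to the integral in (6). The integrand can be negative only for $s>t-t_c$, and this range contributes at least $-Ce^{-t}$. This proves the assertions about the size of $\bar\tau$.

Call a system of level $z$ **quiet up to $u$** if whp its root does not burn during $(t^*_z,u]$.

*Claim.* A system of level $z$ that is quiet up to $u>\tau_1(z)$ converges on $[0,u]$.

By (20) we may assume $u>t^*_z$. Fix $v$ and $s\in(\tau_1(z),t^*_z)$, and let $\Gamma$ be the path from the root to $v$. Give each vertex of $\Gamma$ an additional growth at an independent uniform time in $(s,t^*_z)$, and call the resulting process $\tilde\eta^n$. The modified clocks have a density with respect to the original ones, and this density does not depend on $n$. So events that hold whp continue to do so.

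Therefore, whp in $\tilde\eta^n$, no vertex of $\Gamma$ burns during $(s,t^*_z]$, and the root does not burn during $(t^*_z,u]$. Since $\Gamma$ is then occupied at time $t^*_z$, none of its vertices burns during $(s,u]$. On this event, induction over the lightning strikes shows that exactly the same clusters burn in $\eta^n$ and in $\tilde\eta^n$ up to time $u$. So $v$ does not burn in $\eta^n$ during $(s,u]$. This proves the claim.

Now let $t>\bar\tau$, and suppose that (ii) fails. After passing to a subsequence, our system is quiet up to $t$. Let $J=[y_1(t),y]$. Let $u_0$ be the supremum of all $u\le t$ such that every subsystem with level in $J$ is quiet up to $u$.

*We first show that $u_0=t$.* Suppose not, and fix $0<\zeta<\min\{\delta_0/2,\,t-u_0\}$. Put $t_0=u_0-\zeta$ and $t'=u_0+\zeta$. Some subsystem, with heights $j_n$ and level $z\in J$, is not quiet up to $t'$. By (20), $t_0>t^*_z$.

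This subsystem is quiet up to $t_0$. So, along a subsequence and with probability bounded away from $0$, its root burns during $(t_0,t']$ but not during $(t^*_z,t_0]$. Along this subsequence we eventually have $j_n<h_n$, because the original system is quiet up to $t$.

Consider the process on $B_{j_n+1}$, and require the following:

- the process run on the subtree of the first child of the root has the behaviour just described;
- the root first grows during $(t^*_z,t_0]$ and is not struck up to time $t_0$;
- the other children of the root do not grow up to time $t_0$.

This has probability bounded away from $0$. By Lemma 1, it forces the first burning of the root to occur during $(t_0,t']$.

On $[z,y]$ we have $\mu(t_0,\cdot)\ge\mu(t_0,z)>1$, and by the claim all subsystems with these levels converge on $[0,t_0]$. Lemma 6, in the first case of (c), shows that the root of $B_{h_n}$ burns during $(t_0,t']$ with probability bounded away from $0$ along the subsequence. Since $\mu(t_0,y)>1$, we have $t_0>t^*_y$. This contradicts quietness up to $t$. Hence $u_0=t$.

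*We now use the first front.* Choose $t_1\in(\tau,t)$ with $\Phi_1(t_1,y)>0$. The function $z\mapsto\int_z^y\log\mu(t_1,\cdot)$ is concave on $[y_1(t_1),y]$. It vanishes at $y$ and is positive at $y_1(t_1)$. Also $\mu(t_1,y)>1$.

Choose $z_1\in(y_1(t_1),y)$ with $\mu(t_1,z_1)>1$. Then choose $z_3<y_1(t_1)<z_2$ so close together that $z_2<z_1$, $\tau_1(z_3)<t$, and (11) holds with both times equal to $t_1$.

We apply Lemma 6 with the times $(t_1,t_1,t)$. The required convergence follows from $u_0=t$ and the claim. Assumption (b) follows from Theorem A, since $\tau_1(z_3)\in(t_1,t)$. So the root burns during $(t_1,t]$ with probability bounded away from $0$. As $t_1>t^*_y$, this again contradicts quietness, and (ii) is proved. ∎

## 4 Proof of Propositions 1 and 2

### 4.1 Proof of Proposition 1

Split the spine of a comb at the vertices that have not grown by time $s$. Each of these must grow during $(s,t]$, which gives it weight $(1-p)q$. Between them lie runs of $\ell\ge0$ vertices that have grown by time $s$. Such a run belongs to a finite cluster with probability $\alpha^\ell$. Otherwise it burns and must regrow entirely. Its weight is therefore
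$$b_\ell=p^\ell\bigl(\alpha^\ell+(1-\alpha^\ell)q^\ell\bigr).$$
With $B(x)=\sum_\ell b_\ell x^\ell$ and $U_0=1$, we obtain
$$\sum_{L\ge0}U_Lx^L=\frac{B(x)}{1-(1-p)qxB(x)}.$$
The series $B$ is the bracket in (2), and it diverges as $x\uparrow1/(p\max\{\alpha,q\})$. So the radius of convergence $1/w$ is the unique solution of (2) in the stated interval. In particular $w>pq$. The same decomposition shows that $V_L$ is a polynomial in $p$, $\alpha$ and $q$.

The number $\theta=\theta(s)$ is the positive fixed point of the strictly concave map $\theta\mapsto p(1-(1-\theta)^r)$. The derivative there is $rp\alpha$, so $rp\alpha<1$, and $\theta$ is analytic in $s$. The solution of (2) is simple, so $\mu$ is analytic in $(t,s)$.

The left side of (2) is strictly increasing in $q$, so $\mu$ is strictly increasing in $t$. It tends to $rp\alpha<1$ as $q\to0$, and to $r$ as $q\to1$. This gives the existence and uniqueness of $t^*(s)$. Its continuity follows from that of $\mu$.

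If $s<s'<t$, then $\rho^{s'}_t\le\rho^s_t$ on every comb, because a later destruction removes more and leaves less time for regrowth (compare [BB, Lemma 2.3]). So $\mu$ is non-increasing in $s$. As $s\uparrow t$, its limit is less than $1$. As $s\downarrow t_c$,
$$\mu\ge rV_1=r\bigl(p\alpha+(1-p)q\bigr)\to\mu_0(t)>1.$$
Being analytic and non-constant, $\mu$ is strictly decreasing in $s$.

The assertions about infinite clusters follow from Lemma 3, since $\kappa(s,s,t)=pq<w$. ∎

### 4.2 Proof of Proposition 2

Put $\epsilon=1/z$ and $s_i=\tau_i(z)$. Implicit constants depend only on $r$, $k$ and $A$. Call a vertex *rich* if it starts an infinite downward path of vertices that have grown by time $s_k$. Say that it *regrows* if it has a growth during $(s_1,t]$. Both events have probability $O(\epsilon)$. Also $\mu_0(t)=1+\gamma(t-t_c)+O(\epsilon^2)$.

**Step 1: Burning probabilities.** Let $\theta_i=O(\epsilon)$ be the probability that the root burns at time $s_i$, and put $\Theta_i=\theta_1+\dots+\theta_i$.

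If the root burns twice, then it regrows. In addition, either two of its children are rich, or one child regrows and has a rich child. So the root burns twice with probability $O(\epsilon^3)$.

Let $g$ be the first growth time of the root. By Lemma 1, the root first burns at time $s_i$ exactly when $g<s_i$ and, in the processes run on the subtrees of its children, no child burns during $(g,s_i)$ and some child burns at time $s_i$. We discard two events of probability $O(\epsilon^3)$: that some child burns twice, and that $g\in(s_1,s_i)$ while two children are rich. This gives
$$\theta_i=p(s_i)\bigl((1-\Theta_{i-1})^r-(1-\Theta_i)^r\bigr)+O(\epsilon^3).$$
Expanding the powers, we get
$$\theta_i\Bigl(\mu_0(s_i)-1-\gamma\Theta_{i-1}-\frac\gamma2\theta_i\Bigr)=O(\epsilon^3). \tag{21}$$

A comb of length $1$ is good exactly when its spine vertex has grown and none of its $\gamma$ children burns afterwards in the process on its own subtree. Hence, for the process with burning times $s_1,\dots,s_i$ and for $s_i\le t\le t_c+A\epsilon/\gamma$,
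$$rV_1=\mu_0(t)-\gamma\Theta_i+O(\epsilon^2). \tag{22}$$
This also holds for $i=0$.

We show by induction that $\gamma\Theta_i=(a_i+o(1))\epsilon$. Assume this for $i-1$, and consider the process with burning times $s_1,\dots,s_{i-1}$ at time $s_i$. By (22),
$$rV_1=1+(c_i-a_{i-1}+o(1))\epsilon,\qquad\text{where } c_i>a_{i-1}.$$
Apply Lemma 2 with good combs of length $1$, requiring that the top of the tail has not grown. By Lemma 1(b), the cluster of the root is infinite with probability at least $c(1-1/(rV_1))$. So $\theta_i\ge c'\epsilon$ for some $c'>0$.

We may therefore divide (21) by $\theta_i$, which gives $\gamma\theta_i=2(c_i-a_{i-1}+o(1))\epsilon$. By (5), this completes the induction. In particular, the root first burns at time $s_k$ with probability $\theta_k-O(\epsilon^3)>0$.

**Step 2: A renewal equation.** Let $f_j=f_j(t)$ be the probability that a comb of length $j$ is good and that no two consecutive spine vertices are both unburnt. Cutting a good comb at the first edge between two unburnt spine vertices, we obtain from Lemma 1
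$$V_L=\sum_{j=1}^Lf_jV_{L-j},\qquad V_0=1. \tag{23}$$
Here $f_1=V_1$ and $f_2=0$.

For $j\ge3$, the event defining $f_j$ requires that at least $d_j=\lceil(j-1)/2\rceil$ spine vertices burn and regrow, and that some child off the spine is rich.

The set of burnt vertices is determined by time $s_k$. So $f_j$ is a polynomial in $p(t-s_k)$. Its derivative $\partial_tf_j$ is the probability that the burnt set is as required and that exactly one spine vertex is vacant at time $t$. It follows that $\partial_tf_1=e^{-t}$ and, for $j\ge3$,
$$f_j\le j\,2^j(C\epsilon)^{d_j+1},\qquad 0\le\partial_tf_j\le j^22^j(C\epsilon)^{d_j}.$$

Hence $R(t,x)=\sum_{j\ge3}f_jx^j$ satisfies $R,\ \partial_xR=O(\epsilon^2)$ and $\partial_tR=O(\epsilon)$ for $0\le x\le2r$. By (23), $1/w$ is the unique solution $x\in(0,2r)$ of
$$V_1x+R(t,x)=1.$$
The implicit function theorem gives
$$w=V_1+O(\epsilon^2),\qquad \partial_tw=e^{-t}+O(\epsilon).$$
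Together with (22), Step 1 and $re^{-t_c}=\gamma$, this proves (9).

Finally, the coefficients of the polynomials $f_j$ are probabilities of events that involve only the burning times and the states at time $s_k$ of finitely many vertices of a comb. A comb is obtained from $T$ by conditioning one vertex not to grow. Under the additional hypothesis, these coefficients are therefore continuous in $z$. The series above converge uniformly, so $V_L$, $w$ and $\partial_tw$ are jointly continuous. ∎

## References

[AST] D. Ahlberg, V. Sidoravicius and J. Tykesson. Bernoulli and self-destructive percolation on non-amenable graphs. *Electron. Commun. Probab.* 19 (2014).

[BB] J. van den Berg and R. Brouwer. Self-destructive percolation. *Random Structures Algorithms* 24 (2004), 480–501.

[BN] J. van den Berg and P. Nolin. Near-critical percolation with heavy-tailed impurities, forest fires and frozen percolation. arXiv:1810.08181.

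[DS] B. Drossel and F. Schwabl. Self-organized critical forest-fire model. *Phys. Rev. Lett.* 69 (1992), 1629–1632.

[Gr] R. Graf. Self-destructive percolation as a limit of forest-fire models on regular rooted trees. *Random Structures Algorithms* 50 (2017), 86–113. Statement numbers refer to arXiv:1404.0325.

[KMS] D. Kiss, I. Manolescu and V. Sidoravicius. Planar lattices do not recover from forest fires. *Ann. Probab.* 43 (2015), 3216–3238.

[Ly] R. Lyons. The Ising model and percolation on trees and tree-like graphs. *Comm. Math. Phys.* 125 (1989), 337–353.

[Ra] B. Ráth. Mean field frozen percolation. *J. Stat. Phys.* 137 (2009), 459–499.

[RSS] B. Ráth, J. M. Swart and M. Szőke. A phase transition between endogeny and nonendogeny. arXiv:2103.14408.
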